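\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[The unsmoothed mean value of a product of $L$-functions]{The unsmoothed mean value of a product of $GL(2)$ and $GL(3)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The product of a Hecke $L$-function and a symmetric square $L$-function at the central point is summed over all weights up to $4K$, with no smoothing. We prove an asymptotic formula with five main terms and an error $O(K^{-1/22+\epsilon})$. We expand the error in a series of Voronoi type and show that its exact order in mean square is $K^{-1/4}$. We also show that the known smoothed formula with an arbitrary power saving holds on intervals of length $K^{1/2+\epsilon}$, and that the exponent $1/2$ is optimal.
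\end{abstract}

\keywords{symmetric square $L$-functions; half-integral weight; Poincar\'e series; Voronoi series; van der Corput's method.}
\subjclass[2020]{Primary: 11F67; Secondary: 11F37, 11L07.}

\maketitle
\tableofcontents

\section{Introduction}

Moments of $L$-functions are usually evaluated with a smooth cut-off in the conductor. Smoothing brings out the main terms predicted in \cite{CFKRS}, but it erases the oscillation of the remainder, which has an arithmetic structure of its own. In this paper we remove the smoothing from a mixed moment in the weight aspect and describe the remainder that appears.

We first fix the notation. Let $H_{2k}$ be the set of primitive cusp forms of level one and weight $2k$, and put
\begin{equation*}
\M_k:=\sum_{f\in H_{2k}}\omega(f)L(f,1/2)L(\sym^2f,1/2),\quad
\omega(f):=\frac{\Gamma(2k-1)}{(4\pi)^{2k-1}\langle f,f\rangle}.
\end{equation*}
The functional equation gives $\M_k=0$ for odd $k$. Let
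\begin{equation*}
\mathscr{L}_n(s):=\frac{\zeta(2s)}{\zeta(s)}\sum_{q\ge1}\frac{\#\{t \Mod{2q}:t^2\equiv n \Mod{4q}\}}{q^s},
\end{equation*}
write $\fa(D):=\mathscr{L}_{-D}(1/2)$, and let $Z(s)$ be the meromorphic continuation of $\sum_{l\ge1}\fa(4l)l^{-s}$. For even $k$ the expected value of $\M_k$ is
\begin{equation*}
\PP_k:=\zeta(3/2)\bigl(\psi(k-1/4)+\psi(k+1/4)+c_*\bigr)+Z(3/4)\fg_k,
\end{equation*}
where $\psi=\Gamma'/\Gamma$, $\gamma$ is Euler's constant and
\begin{equation*}
c_*:=2\frac{\zeta'(3/2)}{\zeta(3/2)}-3\log2\pi+\frac{\pi}{2}+3\gamma,\quad
\fg_k:=\sqrt{2\pi}\,\frac{\Gamma(k-1/4)}{\Gamma(k+1/4)}.
\end{equation*}
The main theorem of Balkanova, Bhowmik, Frolenkov and Raulf \cite{BBFR} amounts to the estimate
\begin{equation}\label{eq:BBFR}
\sum_kh(k/K)(\M_{2k}-\PP_{2k})\ll K^{-A}
\end{equation}
for fixed $h\in C_0^\infty(\R^+)$ and every $A>0$. Our first result replaces $h$ by a sharp cut-off.

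\begin{thm}\label{thm:main}
There is a constant $C$ such that, for all integers $K\ge1$,
\begin{multline*}
\sum_{k\le K}\sum_{f\in H_{4k}}\omega(f)L(f,1/2)L(\sym^2f,1/2)\\
=\zeta(3/2)\Bigl(2K\log 2K+(c_*-2)K+\frac12\log K\Bigr)
+2Z(3/4)\sqrt{\pi K}+C+E(K),
\end{multline*}
where $E(K)\ll K^{-1/22+\epsilon}$ for any $\epsilon>0$.
\end{thm}

The second result gives the shape and the true size of $E(K)$. Let
\begin{equation*}
\fb(r):=\sum_{Dm^2=r}\sqrt{m}\,\fa(D).
\end{equation*}

\begin{thm}\label{thm:square}
Put
\begin{equation*}
E_R(K):=\Bigl(\frac{\pi}{K}\Bigr)^{1/4}\sum_{r\le R}\frac{(-1)^r\fb(r)}{r^{5/8}}\cos\Bigl(4\sqrt{\pi K}\,r^{1/4}+\frac{\pi}{4}\Bigr).
\end{equation*}
For $1\le R\le X^{1/20}$ we have
\begin{equation}\label{eq:voronoiE}
\sum_{X\le K\le2X}|E(K)-E_R(K)|^2\ll X^{1/2}R^{-1/4+\epsilon}.
\end{equation}
Consequently, as $X\to\infty$,
\begin{equation}\label{eq:square}
\sum_{K\le X}E(K)^2\sim\sqrt{\pi X}\sum_{r\ge1}\frac{\fb(r)^2}{r^{5/4}},
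\end{equation}
and the series converges to a positive number.
\end{thm}

Thus $E(K)=\Omega(K^{-1/4})$, while $E(K)\ll K^{-1/4+\epsilon}$ for almost all $K$. We expect the last bound to hold for every $K$, but we cannot prove this. Theorem \ref{thm:square} is an analogue of results of Cram\'er \cite{Cr} and Heath-Brown \cite{HB} on the divisor problem.

Next we determine how far the average in \eqref{eq:BBFR} can be shortened.

\begin{thm}\label{thm:short}
Fix $h\in C_0^\infty(\R^+)$ and $\epsilon>0$. For $1\le\Delta\le K$ let
\begin{equation*}
T(K,\Delta):=\sum_kh\Bigl(\frac{k-K}{\Delta}\Bigr)(\M_{2k}-\PP_{2k}).
\end{equation*}
\begin{enumerate}
\item If $\Delta\ge K^{1/2+\epsilon}$, then $T(K,\Delta)\ll K^{-A}$ for every $A>0$.
\item If $\int h\neq0$, $X$ is large and $X^\epsilon\le\Delta\le X^{1/2-\epsilon}$, then $|T(K,\Delta)|\gg\Delta X^{-3/4}$ for some $K\in[X,2X]$.
\item In all cases $T(K,\Delta)\ll K^\epsilon\min(K^{-1/22},K^{1/2}\Delta^{-3/2})$.
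\end{enumerate}
\end{thm}

By the third part, the error is smaller than the scale $\Delta K^{-1/2}$ of the second main term as soon as $\Delta\ge K^{2/5+\epsilon}$. The last result gives an error $O(k^{-29/84+\epsilon})$ for almost every individual weight.

\begin{thm}\label{thm:individual}
We have $\sum_{k\le X}|\M_{2k}-\PP_{2k}|^2\ll X^{13/42+\epsilon}$. On the Lindel\"of hypothesis for $\zeta(s)$ the bound is $X^\epsilon$.
\end{thm}

Let us compare these statements with earlier work. The authors of \cite{BBFR} later expressed $\M_{2k}$ through a dual moment and proved $\M_{2k}\ll\log^3k$, see \cite{BBFR2}. Huang and Li \cite[Theorem~1.3]{HL} evaluated smooth averages of length $K^\epsilon\le\Delta\le K^{1-\epsilon}$ with the error $O(K^\epsilon+\Delta K^{-1/4+\epsilon})$, which absorbs the second main term. The level aspect was treated by Munshi and Sengupta \cite{MS}.

Any bound $E(K)=o(\log K)$ forces an asymptotic formula for each single weight. It therefore needs cancellation in the dual moment, which is estimated by absolute values in \cite{BBFR2}. A similar difficulty occurs for the cubic moment of Hardy's function, where J\"a\"asaari \cite{Ja} obtained a power saving from a smooth triple exponential sum. Our sums carry the coefficients $\fa(D)$, and we use their automorphy instead.

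The proofs begin as in \cite{BBFR}, with an exact formula for the twisted moment of $L(\sym^2f,1/2)$ and an approximate functional equation for $L(f,1/2)$. Summation over $k$ then leads to the sums
\begin{equation}\label{eq:model}
\sum_{D}\sum_{n}\fa(D)w(D,n)\exp\bigl(4iK\arctan(\sqrt D/n)\bigr).
\end{equation}
For Theorem \ref{thm:square} we include the weights with root number $-1$ and unbalance the approximate functional equation. Only one resonant range survives, and Poisson summation in $n$ evaluates it.

For Theorem \ref{thm:main}, Cauchy's inequality in $D$ just fails because of the diagonal. We write \eqref{eq:model} as an integral of a half-integral weight Eisenstein series against a Poincar\'e series, and average the norm of the latter over its weight (Lemma \ref{lem:poincare}). This shrinks the diagonal. Each new term contains a smooth double sum, which is estimated in Lemma \ref{lem:weyl}. The first lemma plays the role of Jutila's Farey dissection \cite{Ju2}, and is close in spirit to the positivity arguments of Reznikov \cite{Re} and to the analytic newvectors of Jana and Nelson \cite{JN}. Double sums with almost separated phases, as in the second lemma, were studied by Holowinsky, Munshi and Qi \cite{HMQ}.

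\section{Main tools}

\subsection{Exponential sums and integrals}

We write $e(x)=\exp(2\pi ix)$. The parameter $X$ is large, and a quantity is \emph{negligible} if it is $O(X^{-A})$ for every $A$. As in \cite{KPY}, a function of variables $x_j\asymp X_j$ is \emph{inert} if each of its derivatives $\prod_j(X_j\partial_j)^{i_j}$ is bounded. A \emph{weight} is an inert function supported in such a box. Results of \cite{BBFR,BBFR2,BF,HL} are numbered as in the arXiv versions.

\begin{lem}\label{lem:SP}
Let $t$ run over a fixed interval and $p$ over a fixed box. Let $w(t,p)$ and the real function $\varphi(t,p)$ have bounded derivatives, with $w$ vanishing near the ends of the interval. Assume that $|\varphi_{tt}|\gg1$ and that $\varphi_t$ has a zero $t_0(p)$. Then for $T\ge1$
\begin{equation*}
\int w(t,p)e(T\varphi(t,p))dt=T^{-1/2}w^*(p)e(T\varphi(t_0,p)),
\end{equation*}
where $t_0$ and $w^*$ have bounded derivatives. Moreover, with the sign of $\varphi_{tt}$,
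\begin{equation*}
w^*=e(\pm1/8)w(t_0,p)|\varphi_{tt}(t_0,p)|^{-1/2}+O(1/T).
\end{equation*}
\end{lem}

This follows from the substitution $\varphi(t,p)-\varphi(t_0,p)=\pm y^2$; see also \cite{KPY}. Before applying it we always remove, by integration by parts and a smooth cut-off, the parameters for which a fixed enlargement of the support contains no stationary point.

The next lemma is \cite[Lemma~3.6]{GK} and \cite[Theorem~5.11]{Ti}.

\begin{lem}\label{lem:vdC}
Let $\xi$ be real and smooth on an interval $I$ of length $O(U)$, where $U\gg1$.
\begin{enumerate}
\item If $|\xi''|\asymp\lambda$, $\xi'''\ll\lambda/U$ and $\xi^{(4)}\ll\lambda/U^2$, then
\begin{equation*}
\sum_{n\in I}e(\xi(n))=\sum_{b\in\xi'(I)\cap\Z}\frac{e(\xi(u_b)-bu_b\pm1/8)}{|\xi''(u_b)|^{1/2}}+O\bigl(\lambda^{-1/2}+\log(2+\lambda U)\bigr),
\end{equation*}
where $\xi'(u_b)=b$.
\item If $|\xi'''|\asymp\lambda$, then $\sum_{n\in I}e(\xi(n))\ll U\lambda^{1/6}+U^{1/2}\lambda^{-1/6}$.
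\end{enumerate}
\end{lem}

We also need a third derivative test in two variables.

\begin{lem}\label{lem:weyl}
Let $F\ge1$, $N\gg1$, and let $w$ be a weight on $[N,2N]^2$. Let $\Lambda$ be real on $[N/2,3N]^2$, with derivatives of each order $j\ge3$ bounded by $O(FN^{-j})$. Assume that
\begin{equation*}
|\Lambda_{111}|,|\Lambda_{222}|\gg FN^{-3},\qquad|\Lambda_{112}|,|\Lambda_{122}|\le\delta FN^{-3},
\end{equation*}
where $\delta$ is small in terms of the implied constants. Then
\begin{equation*}
W:=\sum_{n\in\Z^2}w(n)e(\Lambda(n))\ll N^{1+\epsilon}F^{1/3}(1+N^2/F).
\end{equation*}
\end{lem}

\begin{proof}
Put $H=NF^{-1/3}$ and $\lambda=H^{-3}$. If $H<1$ the bound is trivial. Otherwise fix a smooth $\chi$ supported in $[0,1/4]^2$ with integral one. Then $W=H^{-2}\int W(x)dx$, where $W(x)$ is the sum with the extra factor $\chi((n-x)/H)$.

Expand $|W(x)|^2$ with the variables $n+h$ and $n$. On the support, the function
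\begin{equation*}
n\mapsto\Lambda(n+h)-\Lambda(n)-n\cdot\xi,\qquad\xi=(\xi_1,\xi_2):=\Lambda''(x)h,
\end{equation*}
has derivatives of order $j\ge1$ bounded by $O(H^{-j})$. By Poisson summation the sum over $n$ is $O(H^2k(\xi_1)k(\xi_2))$, where $k(y)=(1+H\|y\|)^{-2}$ is periodic with mean $O(1/H)$. Cauchy's inequality gives
\begin{equation}\label{eq:W2}
|W|^2\ll\frac{N^2}{H^2}\sum_{|h_1|,|h_2|\le H}\int k(\xi_1)k(\xi_2)dx.
\end{equation}
Cut the range of $x$ into $O(H^2)$ squares of side $\asymp\ell:=N/H$. Fix one, with centre $x_0$. The term $h=0$ contributes $O(\ell^2)$. By symmetry we may now suppose that $|h_1|\ge\max(1,|h_2|)$.

On this square the Jacobian matrix of $x\mapsto\xi$ is $J+O(\lambda)$, where $J=(h_1\partial_1+h_2\partial_2)\Lambda''(x_0)$. Put $m=|\det J|/(\lambda^2|h_1|)\ll H$. The singular values of $J$ are of order $\lambda|h_1|$ and $\lambda m$. Since
\begin{equation*}
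\partial(\det J)/\partial h_2=h_1\Lambda_{111}\Lambda_{222}+O(\delta\lambda^2|h_1|),
\end{equation*}
for each $h_1$ only $O(1)$ values of $h_2$ place $m$ in a given unit interval.

We always have $|\partial\xi_1/\partial x_1|\asymp\lambda|h_1|$. Hence the integral over the square is $O(\ell H^{-1}(\ell+H^3/|h_1|))$, and we use this bound when $m\ll1$. If $m$ exceeds a large constant, then $x\mapsto\xi$ is injective on the square, with Jacobian of order $\lambda^2|h_1|m$. Its image lies in a rectangle with sides $O(\lambda|h_1|\ell)$ and $O(\lambda m\ell)$, which meets $O((1+\lambda|h_1|\ell)(1+\lambda m\ell))$ unit squares. The integral is then
\begin{equation*}
\ll H^{-2}(\ell+H^3/|h_1|)(\ell+H^3/m).
\end{equation*}
Summing over $h$, we obtain $O(N^\epsilon(\ell+H^2)^2)$ for each square. Thus \eqref{eq:W2} is $O(N^{2+\epsilon}(\ell+H^2)^2)$. Finally, $\ell=F^{1/3}$ and $H^2=\ell N^2/F$.
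\end{proof}

\subsection{The coefficients $\fa(D)$}

The numbers $\fa(D)$ are real and vanish unless $D\equiv0,3\Mod4$. For a fundamental discriminant $d$ one has $\mathscr{L}_{dm^2}(1/2)\ll m^\epsilon|L(1/2,\chi_d)|$, see \cite[Section~4]{BF}. Hence Jutila's mean value theorem \cite{Ju1} gives
\begin{equation}\label{eq:a2}
\sum_{D\le x}\fa(D)^2\ll x^{1+\epsilon}.
\end{equation}

Let $\mathscr{E}(z)$ be the Eisenstein series of weight $1/2$ on $\Gamma_0(4)$ from \cite[Section~2.3]{BBFR}, taken at $s=1/2$. It has Laplace eigenvalue $1/4$, so it is $O(y^{1/2}\log y)$ at each cusp. For $D\ge1$ the coefficient of $e(-Dx)$ in its Fourier expansion is
\begin{equation}\label{eq:fourier}
\frac{\Gamma(3/4)}{2\sqrt{\pi D}}\fa(D)W_{-1/4,0}(4\pi Dy),
\end{equation}
and the Whittaker function here is positive.

Let $(\mathcal D,\mathcal D')$ be $(\N,4\N)$ or $(4\N,\N)$, and put $Z_{\mathcal D}(s)=\sum_{D\in\mathcal D}\fa(D)D^{-s}$. This series continues meromorphically, its only singularity being a double pole at $s=1$, and
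\begin{equation}\label{eq:Z2}
\int_{-T}^T|Z_{\mathcal D}(1/2+it)|^2dt\ll T^{1+\epsilon}.
\end{equation}
See \cite[Theorem~2.4]{BBFR} and \cite[Theorem~2.3]{BBFR2}, which rest on work of M\"uller \cite{Mu}. By Mellin inversion, the functional equation \cite[Theorem~2.1]{BBFR} is equivalent to the Voronoi formula
\begin{multline}\label{eq:voronoi}
\sum_{D\in\mathcal D}\fa(D)B(D)=\int B(u)(c_1\log u+c_2)du\\
+\sum_{D\in\mathcal D'}\int B(u)\bigl(\fa(D)(c_3J_0+c_4Y_0)+c_5\mathscr{L}_D(1/2)K_0\bigr)(\pi\sqrt{uD})du
\end{multline}
for $B\in C_0^\infty(\R^+)$. The values of the constants $c_j$ are not needed. For $x\gg1$ both $J_0(x)$ and $Y_0(x)$ are combinations of $x^{-1/2}e^{\pm ix}$ with inert coefficients.

\subsection{Poincar\'e series}

\begin{lem}\label{lem:poincare}
There is a smooth function $\mathcal W>0$ on $\R^+$ with the following property. Let $M\gg1$, $L\ge4$ and $c_0\ge1$. Let $B$ be smooth and supported in $[M,2M]$, and put $\phi(x)=\int B(u)e(ux)du$. Then
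\begin{equation*}
\Bigl|\sum_D(\pm1)^D\fa(D)\mathcal W\Bigl(\frac DM\Bigr)B(D)\Bigr|^2\ll M^\epsilon L\Bigl(c_0\sum_D|B(D)|^2+\sum_g\frac{|I_g|}{c}\Bigr),
\end{equation*}
where $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ runs over $\Gamma_0(4)$ with $c_0<c\le5M/L$, and
\begin{equation*}
I_g=\int\Omega_g(t)\,\phi\Bigl(\frac ac-\frac{t}{c(t^2+y_g^2)}\Bigr)\overline{\phi\Bigl(\frac{t-d}{c}\Bigr)}dt.
\end{equation*}
Here $0<y_g\le5/L$, and $\Omega_g$ is supported in $1/2\le|t|\le2$ and has bounded derivatives.
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma_0(4)/\{\pm1\}$ and $j_g(z)=(cz+d)/|cz+d|$. We have $\mathscr{E}(gz)=\nu_g(z)\mathscr{E}(z)$, where $\nu_g$ is $j_g^{1/2}$ times a constant of modulus one. Translation by $1/2$ normalises $\Gamma$, so $\mathscr{E}(z+1/2)$ has the same property. It therefore suffices to treat the sign $+$.

Fix a non-zero smooth $\chi\ge0$ supported in $[1,2]$. For $r\in\Z$ put
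\begin{equation*}
\Xi(z)=\chi(My)\sum_DB(D)e(Dx),\quad
P_r(z)=\sum_{g\in\Gamma_\infty\backslash\Gamma}\nu_g(z)j_g(z)^{2r}\Xi(gz).
\end{equation*}
Unfolding and \eqref{eq:fourier} give
\begin{equation*}
\int_{\Gamma\backslash\HH}\mathscr{E}P_0\,d\mu=\sqrt M\sum_D\fa(D)\mathcal W(D/M)B(D),
\end{equation*}
where $d\mu=y^{-2}dxdy$ and
\begin{equation*}
\mathcal W(t)=\frac{\Gamma(3/4)}{2\sqrt{\pi t}}\int W_{-1/4,0}(4\pi ty)\chi(y)y^{-2}dy.
\end{equation*}
The support of $P_0$ reaches only height $O(M)$ in each cusp. Hence the square to be estimated is $O(M^{-1+\epsilon}\|P_0\|^2)$.

Choose an even smooth $\Upsilon$ supported in $[-1,1]$ with $\widehat\Upsilon\ge0$ and $\widehat\Upsilon(0)=1$. By positivity, unfolding and Poisson summation in $r$,
\begin{multline}\label{eq:positivity}
\|P_0\|^2\le\sum_r\widehat\Upsilon(r/L)\|P_r\|^2\\
=L\sum_{g\in\Gamma_\infty\backslash\Gamma}\int_{\Gamma_\infty\backslash\HH}\nu_g(z)\Xi(gz)\overline{\Xi(z)}\sum_{m\in\Z}\Upsilon\Bigl(Lm+\frac L\pi\arg(cz+d)\Bigr)d\mu.
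\end{multline}
We take $c\ge0$. On the support $1/2\le|cz+d|^2\le2$ and $cy\le\sqrt2\pi/L$. Thus $c\le5M/L$ and $1/2\le|cx+d|\le2$.

For $c\le c_0$ we use $2|\Xi(gz)\Xi(z)|\le|\Xi(gz)|^2+|\Xi(z)|^2$, keeping only the condition $1/2\le|cz+d|^2\le2$. After unfolding to double cosets, the map $g\mapsto g^{-1}$ shows that the two terms contribute equally. Each $z$ admits $O(c_0)$ pairs $(c,d)$. So this part of \eqref{eq:positivity} is $O(Lc_0M\sum|B(D)|^2)$.

For $c>c_0$ we insert $\Xi(z)=\chi(My)\sum_m\phi(x+m)$ twice. This turns the sum into one over $g\in\Gamma$ and the integral into one over $\HH$. Put $t=cx+d$, so that $\Re(gz)=a/c-t/(c(t^2+c^2y^2))$. All factors other than the two copies of $\phi$ have bounded derivatives in $t$, because $Lcy\ll1$. We finish by taking the worst value of $y$, with $y_g=cy$, and noting that $\int_{1/M}^{2/M}y^{-2}dy\le M$.
\end{proof}

\section{Preliminary evaluation}

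Put $\E_k=\M_k-\PP_k$ for even $k$ and $\E_k=0$ for odd $k$. In this section we express $\E_k$, for both parities, through double exponential sums. Let $\lambda_f(l)$ be the normalised Hecke eigenvalues and
\begin{align*}
\Phi_k(x)&:=\frac{\Gamma(k-1/4)\Gamma(3/4-k)}{\Gamma(1/2)}\,{}_2F_1(k-\tfrac14,\tfrac34-k;\tfrac12;x),\\
\Psi_k(x)&:=x^k\frac{\Gamma(k-1/4)\Gamma(k+1/4)}{\Gamma(2k)}\,{}_2F_1(k-\tfrac14,k+\tfrac14;2k;x).
\end{align*}

\begin{lem}\label{lem:EF}
For $k\ge6$ and $l\ge1$ we have
\begin{multline*}
\sum_{f\in H_{2k}}\omega(f)\lambda_f(l)L(\sym^2f,1/2)=\frac{(-1)^k\fg_k\fa(4l)}{2l^{1/4}}\\
+\frac{\delta_{l=\Box}}{2l^{1/4}}\Bigl(\psi(k-\tfrac14)+\psi(k+\tfrac14)-\log l-3\log2\pi+\frac\pi2+3\gamma\Bigr)\\
+\sum_{1\le n<2\sqrt l}\frac{\fa(4l-n^2)}{l^{1/4}}\Phi_k\Bigl(\frac{n^2}{4l}\Bigr)
+\sum_{n>2\sqrt l}\sqrt{\frac{n}{2l}}\,\mathscr{L}_{n^2-4l}(1/2)\Psi_k\Bigl(\frac{4l}{n^2}\Bigr).
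\end{multline*}
\end{lem}

\begin{proof}
This is Zagier's formula \cite[Theorem~1]{Za} in the form of \cite[Theorem~2.1]{BF}. The latter is written for square $l$. For other $l$ the proof is the same, except that the diagonal and the term $n^2=4l$ are absent; compare \cite[Lemma~3.1]{BBFR}.
\end{proof}

\begin{lem}\label{lem:special}
For $k\ge6$ and $0<x<1$ we have
\begin{equation}\label{eq:Psi}
0<\Psi_k(x)\le(1-x)^{-1}\bigl(x/(1+\sqrt{1-x})^2\bigr)^{k-5/4}.
\end{equation}
Let $\kappa=2k-1$ and fix $J\ge1$. For $1/k\le\theta\le\pi/2$ we have
\begin{equation}\label{eq:Phi}
\Phi_k(\cos^2\theta)=-\frac{\fg_k}{\sqrt{\sin\theta}}\Bigl(\Im\bigl(B_k(\theta)e^{i\kappa\theta}\bigr)+O((k\theta)^{-J})\Bigr),
\end{equation}
where $B_k(\theta)=\sum_{j<J}b_j(\theta)(i\kappa)^{-j}$, $b_0=1$ and $b_j^{(m)}(\theta)\ll\theta^{-j-m}$.
\end{lem}

\begin{proof}
Euler's integral gives
\begin{equation*}
\Psi_k(x)=\int_0^1\Bigl(\frac{xt(1-t)}{1-xt}\Bigr)^{k-5/4}\frac{x^{5/4}t^{1/2}}{1-xt}dt,
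\end{equation*}
and the bracket is largest at $t=1/(1+\sqrt{1-x})$. This proves \eqref{eq:Psi}.

For \eqref{eq:Phi} we use the Liouville-Green method, as in \cite{BF}. By the hypergeometric equation, $y(\theta)=\sqrt{\sin\theta}\,\Phi_k(\cos^2\theta)$ satisfies
\begin{equation*}
y''+(\kappa^2+q)y=0,\quad q=\frac1{4\sin^2\theta},\quad y(\pi/2)=(-1)^k\fg_k,\quad y'(\pi/2)=0.
\end{equation*}
Define $2b_{j+1}'=-b_j''-qb_j$ and $b_{j+1}(\pi/2)=0$. Induction gives the stated bounds and $b_j(\pi-\theta)=(-1)^jb_j(\theta)$. Hence $-\fg_k\Im(B_ke^{i\kappa\theta})$ has the same initial data as $y$. It satisfies the equation up to $O(\fg_k\kappa^{1-J}\theta^{-J-1})$. Variation of constants and Gronwall's inequality give \eqref{eq:Phi}.
\end{proof}

Fix a smooth $\varpi\ge0$ supported in $[1,2]$ with $\sum_M\varpi(x/M)=1$, where $M$ runs over the powers of $\sqrt2$. A \emph{block} is a pair $M,N\ge1/2$ of such powers. For a block put
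\begin{equation*}
\tau:=\min(\sqrt M/N,\,N/\sqrt M),\qquad F:=\tau X.
\end{equation*}
Write $\theta=\arctan(\sqrt D/n)$ and $l=(D+n^2)/4$. On a block $\sin2\theta\asymp\tau$. For a weight $w$ on $[M,2M]\times[N,2N]$ define
\begin{equation*}
S_w(\kappa):=\frac1{\sqrt{MN}}\sum_{D\equiv n\Mod2}\fa(D)w(D,n)e^{i\kappa\theta}.
\end{equation*}

\begin{lem}\label{lem:Ek}
Let $k\asymp X$ and $1\le Y\le X^{1/10}$. Up to a negligible error,
\begin{equation*}
\E_k=\sum_\pm(\pm1)^k\sum_{M,N^2\le X^{1+\epsilon}Y^{\pm1}}(\tau/X)^{1/2}\,\Im S_{w_\pm}(2k-1),
\end{equation*}
where the weights $w_\pm$ are inert in $k$ as well.
\end{lem}

\begin{proof}
The root number of $f\in H_{2k}$ is $(-1)^k$, so
\begin{gather*}
L(f,1/2)=\sum_{l\ge1}\frac{\lambda_f(l)}{\sqrt l}\bigl(V_k(l/Y)+(-1)^kV_k(lY)\bigr),\\
V_k(y):=\frac1{2\pi i}\int_{(2)}(1-16s^2)^2e^{s^2}\frac{\Gamma(k+s)}{\Gamma(k)}\frac{ds}{(2\pi y)^ss}.
\end{gather*}
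The polynomial factor is taken from \cite{BBFR}. Moving the contour shows that $V_k(y)=1+O((y/k)^A)$ and $(k\partial_k)^i(y\partial_y)^jV_k(y)\ll(1+y/k)^{-A}$. So the terms with $l>X^{1+\epsilon}Y^{\pm1}$ may be dropped or restored at will.

We insert Lemma \ref{lem:EF}. Its first two terms produce Mellin integrals containing $Z(3/4+s)$, $\zeta(3/2+2s)$ and $\zeta'(3/2+2s)$. Their poles at $s=\pm1/4$ are cancelled by $(1-16s^2)^2$. Moving the contour far to the left leaves the residue at $s=0$, which is $\frac12(1+(-1)^k)\PP_k$.

In the last term $1-4l/n^2\ge1/(5l)$ and $l\le X^{6/5}$, so it is negligible by \eqref{eq:Psi}. In the third term we put $D=4l-n^2$. On the support of $\fa$ the condition $4\mid D+n^2$ means $D\equiv n\Mod2$. Since $\theta\gg X^{-3/5}$, the error in \eqref{eq:Phi} is negligible for large $J$. We obtain the lemma with
\begin{equation}\label{eq:wpm}
\sqrt{\frac{\tau}{XMN}}\,w_\pm=-2\fg_k\,\varpi\Bigl(\frac DM\Bigr)\varpi\Bigl(\frac nN\Bigr)\sqrt{\frac{\sin2\theta}{Dn}}\,V_k(lY^{\mp1})B_k(\theta).
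\end{equation}
\end{proof}

\section{Main terms}

We now sum over $k$. In Lemma \ref{lem:Ek} the oscillation in $k$ is $z^k$, where $z=\pm e^{2i\theta}$. On a block $|1-z|\asymp\sigma_\pm$, where
\begin{equation*}
\sigma_+:=\min(1,\sqrt M/N),\qquad\sigma_-:=\min(1,N/\sqrt M).
\end{equation*}
Note that $\sigma_\pm\ge\tau$.

\begin{lem}\label{lem:smooth}
Let $1\le\Delta\ll X$, and let $g$ be supported in $k\asymp X$ with $g^{(j)}\ll\Delta^{-j}$. The blocks with $\tau\ge X^\epsilon/\Delta$ contribute a negligible amount to $\sum_kg(k)\E_k$. If $\Delta\ge X^{1/2+\epsilon}$, the whole sum is negligible.
\end{lem}

\begin{proof}
Each summation by parts in $k$ saves a factor $\gg\Delta\tau$. For the second claim take $Y=1$ and a smaller $\epsilon$ in Lemma \ref{lem:Ek}. Then every block has $\tau\gg X^{-1/2-\epsilon/2}$.
\end{proof}

\begin{lem}\label{lem:EK}
The constant $C$ in Theorem \ref{thm:main} can be chosen so that, for $X\le K\le2X$ and $1\le Y\le X^{1/10}$,
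\begin{equation}\label{eq:EK}
E(K)=\sum_\pm\sum_{M,N^2\le X^{1+\epsilon}Y^{\pm1}}\frac{(\tau/X)^{1/2}}{\sigma_\pm}\,\Re S_{v_\pm}(4K)+O(X^{-1/2}),
\end{equation}
where the weights $v_\pm$ are inert in $K$ as well. A block with the sign $+$ contributes
\begin{multline}\label{eq:plus}
\fg_{2K}\,\Re\sum_{D\equiv n\Mod2}\fa(D)\varpi\Bigl(\frac DM\Bigr)\varpi\Bigl(\frac nN\Bigr)\frac{\sqrt{\sin2\theta}}{\sqrt{Dn}\,\sin\theta}\\
\times\Bigl(V_{2K}(l/Y)+\frac{v}{F}\Bigr)e^{4iK\theta}
\end{multline}
for some inert $v$.
\end{lem}

\begin{proof}
Fix a smooth $\chi$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. By Lemma \ref{lem:smooth}, $\sum_k\chi(k/X)\E_k$ changes by a negligible amount when $X$ changes by a factor of at most two. It therefore equals $C_0+O(X^{-A})$ for a constant $C_0$. Put
\begin{equation*}
E^*(K):=\sum_{k\le2K}\E_k-C_0=\sum_{k\le2K}(1-\chi(k/X))\E_k+O(X^{-A}).
\end{equation*}
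By Stirling's formula,
\begin{equation*}
\PP_{2k}=\zeta(3/2)\Bigl(2\log2k-\frac1{2k}+c_*\Bigr)+Z(3/4)\sqrt{\pi/k}+O(k^{-3/2}).
\end{equation*}
Summing this over $k\le K$ gives the main terms of Theorem \ref{thm:main}, and for a suitable $C$
\begin{equation}\label{eq:Estar}
E(K)=E^*(K)+O(K^{-1/2}).
\end{equation}

Now insert Lemma \ref{lem:Ek}. Let $g(k)=(1-\chi(k/X))w_\pm$ and $\nabla g(k)=g(k)-g(k-1)$. Repeated summation by parts gives
\begin{equation*}
\sum_{k\le2K}g(k)z^k=z^{2K}\sum_{j<J}\frac{(-z)^{-j}\nabla^jg(2K)}{(1-z^{-1})^{j+1}}+O(XF^{-J}).
\end{equation*}
The error is negligible because $F\gg X^{2/5}$. The term with index $j$ is $\sigma_\pm^{-1}F^{-j}$ times a weight. This proves \eqref{eq:EK}. For the sign $+$ we have $e^{-i\theta}/(1-z^{-1})=1/(2i\sin\theta)$, so \eqref{eq:wpm} gives \eqref{eq:plus}.
\end{proof}

\section{Pointwise estimate for the error term}

We take $Y=1$ in \eqref{eq:EK}. The coefficient of each block is at most $F^{-1/2}$. Hence Theorem \ref{thm:main} follows from
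\begin{equation}\label{eq:goal}
|S_w(\kappa)|^2\ll X^\epsilon\tau^{1/11}F^{10/11}\qquad(M,N^2\le X^{1+\epsilon},\ \kappa\asymp X).
\end{equation}
Throughout this section $F\gg X^{1/2-\epsilon}$.

\subsection{Reduction to two types of sums}

Let $\tau_0$ be a small absolute constant. We consider sums
\begin{equation}\label{eq:S}
S=\frac1{\sqrt{MN}}\sum_{D,n}(\pm1)^D(\pm1)^n\fa(D)w(D,n)e(\varphi(D,n)),
\end{equation}
where the signs are independent, $M,N\gg1$, and $w$ is a weight on $[M,2M]\times[N,2N]$. The phase is of one of two types.

\emph{Type A.} Here $\varphi(u,n)=\frac{\kappa}{2\pi}\arctan(\sqrt u/n)$ and $N/\sqrt M\asymp\tau$.

\emph{Type B.} Here $\tau<\tau_0$ and, on a large fixed enlargement of the box,
\begin{equation*}
\varphi(u,n)=F\bigl(c(u/M)^\alpha(n/N)^\beta+\tau^2\varphi_1(u,n)\bigr),
\end{equation*}
where $c\asymp1$, $\varphi_1$ is inert, and $(\alpha,\beta)$ is $(\frac12,-1)$ or $(\frac14,\frac12)$. Moreover, $\varphi_u$ is algebraic of bounded degree.

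\begin{lem}\label{lem:reduce}
Up to a negligible error, $|S_w(\kappa)|$ is bounded by a constant times the sum of $O(1)$ quantities $|S|$ of type A or B. They have the same $\tau$ and $F$, and new lengths satisfying
\begin{equation}\label{eq:ranges}
M\ll X^\epsilon F,\qquad N^2\ll X^\epsilon F,\qquad MN^2\ll X^\epsilon\tau^2F^2.
\end{equation}
\end{lem}

\begin{proof}
Parity conditions can be exchanged for signs, and on the support of $\fa$ an even $D$ is divisible by $4$. Suppose first that $\tau\ge\tau_0$, or that $N=\tau\sqrt M$ and $M\le F$. Then the sum is already of type A. If $\tau<\tau_0$, $\sqrt M=\tau N$ and $N^2\le F$, it is of type B with $(\alpha,\beta)=(\frac12,-1)$. In these cases \eqref{eq:ranges} is clear.

Next let $\tau<\tau_0$, $\sqrt M=\tau N$ and $N^2>F$. We apply Poisson summation in $n$, followed by Lemma \ref{lem:SP}, to the phase
\begin{equation*}
\frac{\kappa}{2\pi}\arctan(\sqrt D/x)+\frac{mx}2.
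\end{equation*}
Only $m\asymp F/N$ matters. The amplitude is $NF^{-1/2}$, which preserves the normalisation in \eqref{eq:S}. The stationary value is $(\kappa m/\pi)^{1/2}D^{1/4}(1+O(\tau^2))$, a phase of type B. Also $M=\tau^2N^2\le X^\epsilon F$ and $M(F/N)^2=\tau^2F^2$.

Finally let $\tau<\tau_0$, $N=\tau\sqrt M$ and $M>F$. We conjugate the sum and apply \eqref{eq:voronoi}. The only terms with a stationary point have the phase
\begin{equation*}
\frac{\kappa}{2\pi}\arctan(n/\sqrt u)+\frac{\sqrt{uD}}2
\end{equation*}
up to a constant, and $D\asymp F^2/M$. The amplitude is $M/F$, which again preserves the normalisation. The stationary value is $(\kappa n/\pi)^{1/2}D^{1/4}(1+O(\tau^2))$, and \eqref{eq:ranges} follows as before.
\end{proof}

From now on $S$ is of type A or B, and \eqref{eq:ranges} holds.

\subsection{Diagonal terms}

\begin{lem}\label{lem:diag}
Put $P=N^{1/2}F^{2/3}/M$ and $Q=1+P^\varsigma+NF^{1/3}/M$, where $\varsigma=1$ for type A and $\varsigma=3/5$ for type B. Then
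\begin{equation*}
\Sigma:=\sum_D\Bigl|\sum_n(\pm1)^nw(D,n)e(\varphi(D,n))\Bigr|^2\ll X^\epsilon MNQ.
\end{equation*}
\end{lem}

\begin{proof}
By partial summation we may remove $w$, and let $D$ run over $[M,2M]$ and $n$ over a subinterval of $[N,2N]$. Put
\begin{equation*}
\xi=\varphi(u,n+h)-\varphi(u,n).
\end{equation*}
We transform the sum over $D$ by Lemma \ref{lem:vdC}(1), and write $\xi^*=\xi(u_b)-bu_b$ for the new phase. Then we apply Lemma \ref{lem:vdC}(2) in one of the variables $n$, $h$. Since $\xi_u$ is algebraic of bounded degree, the range of this variable splits into $O(1)$ intervals on which $|\xi_{uu}(u_b)|$ is monotonic. So the amplitude can be removed by partial summation.

\emph{Type B.} Let $1\le H\le\eta_0N$ with a small constant $\eta_0$. The Weyl-van der Corput inequality gives
\begin{equation*}
\Sigma\ll\frac NH\Bigl(MN+\sum_{1\le h\le H}\Bigl|\sum_{n,D}e(\xi)\Bigr|\Bigr).
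\end{equation*}
Put $T=Fh/N$. Together with its derivatives, $\xi$ is close to a multiple of $u^\alpha n^{\beta-1}$ of size $T$. There are $O(T/M)$ values of $b$, all non-zero, and the amplitude is $O(MT^{-1/2})$. The phase $\xi^*$ is close to a multiple of $n^{(\beta-1)/(1-\alpha)}$ of size $T$. This exponent is $-4$ or $-2/3$, so $|\xi^*_{nnn}|\asymp TN^{-3}$. Therefore
\begin{equation*}
\sum_{n,D}e(\xi)\ll N^{1/2}T^{2/3}+NT^{1/3}\log X+MNT^{-1/2}.
\end{equation*}
Using $N^2\ll X^\epsilon F$, we find
\begin{equation*}
\Sigma\ll X^\epsilon MN\bigl(N/H+(H/N)^{2/3}P+NF^{1/3}/M\bigr).
\end{equation*}
Take $H=\eta_0N\min(1,P^{-3/5})$. If this is less than one, the trivial bound suffices.

\emph{Type A.} We may assume that $N$ is large. Put $v=u/n^2\gg1$. Then $\varphi_n=-\kappa p(v)/(2\pi n)$ with $p(v)=\sqrt v/(1+v)$, and
\begin{gather*}
p'=\frac{1-v}{2v^{1/2}(1+v)^2},\qquad p''=\frac{3v^2-6v-1}{4v^{3/2}(1+v)^3},\\
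3(p'')^2-p'p'''=\frac{3\bigl(v(v-2)^2+v+2\bigr)}{4v^2(1+v)^6}.
\end{gather*}
Let
\begin{equation*}
\rho_1=\frac{|v-1|}{v+1},\qquad\rho_2=\frac{|v-1-2/\sqrt3|}{v+1},\qquad\rho=\rho_1\rho_2.
\end{equation*}
When computing derivatives we measure $u$ in units of $M$, the variables $n,h$ in units of $N$, and phases in units of $F$. The numbers $p_j=\partial_u^j\varphi_n$ are then bounded, and
\begin{equation*}
|p_1|\asymp\rho_1,\qquad|p_2|\asymp\rho_2,\qquad3p_2^2-p_1p_3\asymp1.
\end{equation*}

For each $D$ there are $O(\sqrt N)$ values of $n$ with $\rho\le N^{-1/2}$. They contribute $O(MN)$. Cut the remaining range of $v$ into $O(\log X)$ intervals, on each of which $v$ varies by a factor of at most $1+\eta_0\rho$. By Cauchy's inequality we may restrict $D/n^2$ to one of them.

Expand the square. The terms $h=0$ give $O(MN)$. For the others, fix $n$ and a dyadic range $h\asymp\eta N$, where $h\ge1$ and necessarily $\eta\ll\eta_0\rho$. The variable $D$ runs over an interval of length $O(\rho M)$, and $\rho M\gg1$. In our units
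\begin{gather*}
\xi_u=h(p_1+O(\eta)),\quad\xi_{uu}=h(p_2+O(\eta)),\quad\xi_{uuu}=h(p_3+O(\eta)),\\
\xi_{uh}=p_1+O(\eta),\quad\xi_{uuh}=p_2+O(\eta),
\end{gather*}
and $\xi_{uuuu}\ll\eta$. So Lemma \ref{lem:vdC}(1) applies with $U=\rho M$ and $\lambda=\rho_2\eta F/M^2$. Its error terms, summed over $h$, are
\begin{equation*}
\ll\eta N\bigl(M(\rho_2\eta F)^{-1/2}+\log X\bigr)\ll X^\epsilon(M+N).
\end{equation*}
There are $O(\eta F/M)$ values of $b$, because $\xi_u\ne0$. Implicit differentiation gives
\begin{align*}
\xi_{uu}^3\xi^*_{hhh}&=\xi_{hhh}\xi_{uu}^3-3\xi_{uhh}\xi_{uh}\xi_{uu}^2+3\xi_{uuh}\xi_{uh}^2\xi_{uu}-\xi_{uuu}\xi_{uh}^3\\
&=h\bigl(p_1^2(3p_2^2-p_1p_3)+O(\eta\rho_1)\bigr).
\end{align*}
For small $\eta_0$ the first term dominates. In the original units this means $|\xi^*_{hhh}|\asymp\rho_1^2\rho_2^{-3}\eta^{-2}FN^{-3}$. By Lemma \ref{lem:vdC}(2), the sum over $b$ and $h$ is
\begin{equation*}
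\ll\eta^{7/6}\rho_1^{1/3}\rho_2^{-1}N^{1/2}F^{2/3}+\eta^{4/3}\rho_1^{-1/3}NF^{1/3}\ll N^{1/2}F^{2/3}+NF^{1/3}.
\end{equation*}
Summation over $n$ completes the proof.
\end{proof}

\subsection{Non-diagonal terms}

\begin{lem}\label{lem:nondiag}
With $N_0=\min(N,F^{1/3})$ we have
\begin{equation*}
|S|^2\ll X^\epsilon\min\bigl(MQ,\,(FN_0)^{2/3}Q^{1/3}\bigr).
\end{equation*}
\end{lem}

\begin{proof}
The first bound follows from Cauchy's inequality, \eqref{eq:a2} and Lemma \ref{lem:diag}. For the second we use Lemma \ref{lem:poincare} with
\begin{gather*}
B(u)=\mathcal W(u/M)^{-1}\sum_n(\pm1)^nw(u,n)e(\varphi(u,n)),\\
L=(FN_0/Q)^{2/3},\qquad c_0=C_1(1+M/F)\ll X^\epsilon,
\end{gather*}
where $C_1$ is a large constant. Since $Q\ll X^\epsilon F^{11/12}$, the number $L$ exceeds a fixed power of $X$. By Lemma \ref{lem:diag},
\begin{equation}\label{eq:S2}
|S|^2\ll X^\epsilon LQ+\frac{X^\epsilon L}{MN}\sum_g\frac{|I_g|}{c}.
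\end{equation}

For both types $\varphi_u\asymp F/M$ and $-\varphi_{uu}\asymp F/M^2$. Let $G(x,n)=\varphi(u,n)+xu$, where $u$ solves $\varphi_u=-x$. Then $G_x=u$. Lemma \ref{lem:SP} gives
\begin{equation*}
\phi(x)=\frac{M}{\sqrt F}\sum_n(\pm1)^nw^*(x,n)e(G(x,n))+O\bigl((F+M|x|)^{-A}\bigr),
\end{equation*}
where $w^*$ is a weight on $-x\asymp F/M$, $N\le n\le2N$. The error contributes a negligible amount to \eqref{eq:S2}. We claim that
\begin{equation}\label{eq:Gnnn}
|G_{nnn}|\asymp FN^{-3}.
\end{equation}
For type B, the function $G$ is close to a multiple of $n^{\beta/(1-\alpha)}$ of size $F$, and the exponent is $-2$ or $2/3$. For type A, put $v=u/n^2$. Then $-x=\kappa/(4\pi n^2\sqrt v(1+v))$, whence
\begin{gather*}
G_n=2xnv,\qquad n\frac{\partial v}{\partial n}=-\frac{4v(1+v)}{1+3v},\\
G_{nnn}=\frac{8xv(1+v)(3+2v+3v^2)}{n(1+3v)^3}.
\end{gather*}
As $|x|v/n\asymp FN^{-3}$, this proves \eqref{eq:Gnnn}.

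Now fix $g$ and put $\delta=M/(cF)\le1/C_1$. The two arguments of $\phi$ in $I_g$ differ from $a/c$ and $-d/c$ by $O(\delta F/M)$. So we may assume that
\begin{equation}\label{eq:ad}
-a\asymp d\asymp cF/M.
\end{equation}
Open both sums, with variables $n_2$ and $n_1$, and put $u_1=G_x(-d/c,n_1)$, $u_2=G_x(a/c,n_2)$. By Taylor's formula the phase in $I_g$ is
\begin{equation*}
G(a/c,n_2)-G(-d/c,n_1)-\frac1c\Bigl(u_1t+\frac{u_2}{t}\Bigr)+\frac Mc(\delta+L^{-2})\varphi_2(t,n_1,n_2)
\end{equation*}
with $\varphi_2$ inert. For large $C_1$ it has one non-degenerate stationary point near each of $t=\pm\sqrt{u_2/u_1}$. We apply Lemma \ref{lem:SP} with $T=M/c=\delta F$. It shows that $I_g$ is $M^2F^{-1}(c/M)^{1/2}$ times the sum of two weighted double sums, whose phases have the form
\begin{equation*}
G(a/c,n_2)-G(-d/c,n_1)+\delta F\varphi_3(n_1,n_2)
\end{equation*}
with $\varphi_3$ inert. The signs add only a linear function. By \eqref{eq:Gnnn}, Lemma \ref{lem:weyl} applies. Together with the trivial bound it yields
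\begin{equation*}
I_g\ll X^\epsilon M^{3/2}F^{-1}c^{1/2}NN_0.
\end{equation*}

By \eqref{eq:ad}, the entry $c$ divides the non-zero integer $ad-1$. Hence there are $O(X^\epsilon(C'F/M)^2)$ matrices with $c\asymp C'$. Summing over dyadic $C'\ll M/L$, we obtain from \eqref{eq:S2}
\begin{equation*}
|S|^2\ll X^\epsilon\bigl(LQ+FN_0L^{-1/2}\bigr).
\end{equation*}
With our choice of $L$ this is the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify \eqref{eq:goal} for $S$, omitting factors $X^\epsilon$. By \eqref{eq:ranges} it is enough to have
\begin{equation}\label{eq:goal2}
|S|^2\ll F^{9/11}(MN^2)^{1/22}.
\end{equation}
We apply Lemma \ref{lem:nondiag} according to the largest term of $Q$.

If $Q\asymp1$, then $|S|^2$ is bounded by each of $M$, $(FN)^{2/3}$ and $F^{8/9}$. Their geometric mean with exponents $\frac1{22}$, $\frac3{22}$, $\frac{18}{22}$ is the right-hand side of \eqref{eq:goal2}.

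If $Q\asymp NF^{1/3}/M$, then $|S|^2\ll NF^{1/3}\ll N^{1/11}F^{26/33}$, which implies \eqref{eq:goal2}.

If $S$ is of type B and $Q\asymp P^{3/5}$, then
\begin{equation*}
|S|^2\ll(MQ)^{9/22}(F^{8/9}Q^{1/3})^{13/22}\asymp M^{1/22}N^{2/11}F^{76/99}.
\end{equation*}
This implies \eqref{eq:goal2}, since $N^{1/11}\ll F^{1/22}$ and $\frac{76}{99}+\frac1{22}<\frac9{11}$.

If $S$ is of type A and $Q\asymp P$, then \eqref{eq:goal} follows directly from
\begin{equation*}
|S|^2\ll(MQ)^{1/2}(F^{8/9}Q^{1/3})^{1/2}\asymp\tau^{1/3}F^{8/9}.\qedhere
\end{equation*}
\end{proof}

\section{Mean square of the error term}

We return to the original blocks.

\begin{lem}\label{lem:mean}
Let $M,N^2\le X^{6/5}$, and let $w$ be inert in $\kappa$ as well. Then, summing over integers $\kappa$,
\begin{equation*}
\frac1X\sum_{\kappa\asymp X}|S_w(\kappa)|^2\ll X^\epsilon\min\bigl(F^{13/42},\,1+\tau^2F\bigr).
\end{equation*}
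On the Lindel\"of hypothesis for $\zeta(s)$ the bound is $X^\epsilon$.
\end{lem}

\begin{proof}
By Mellin inversion we may assume that $w=w_1(D/M)w_2(n/N)$. Put $y=\log(\sqrt D/n)$, so that $\theta=\arctan e^y$ and $d\theta/dy\asymp\tau$. Let $g_\kappa(y)=\chi(y)e^{i\kappa\theta}$, where $\chi$ is a smooth cut-off to an interval of bounded length, equal to one on the block. The Fourier transform of $g_\kappa$ is negligible outside a range $t\asymp F$. Hence, up to a negligible error,
\begin{gather*}
S_w(\kappa)=\frac1{2\pi}\int g_\kappa(y)\int_{t\asymp F}\mathcal C(t)e^{-ity}dt\,dy,\\
\mathcal C(t):=\frac1{\sqrt{MN}}\sum_{D\equiv n\Mod2}\fa(D)w(D,n)(\sqrt D/n)^{it}.
\end{gather*}
Bessel's inequality in $\theta$ and Plancherel's formula in $y$ give
\begin{equation*}
\frac1X\sum_{\kappa\asymp X}|S_w(\kappa)|^2\ll\frac1F\int_{t\asymp F}|\mathcal C(t)|^2dt+X^{-A}.
\end{equation*}
The function $\mathcal C$ is a linear combination of $O(1)$ products $\mathcal C_1\mathcal C_2$, where
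\begin{equation*}
\mathcal C_1=\sum_{D\in\mathcal D}\frac{\fa(D)}{\sqrt M}w_1\Bigl(\frac DM\Bigr)D^{it/2},\quad
\mathcal C_2=\sum_n\frac{(\pm1)^n}{\sqrt N}w_2\Bigl(\frac nN\Bigr)n^{-it}.
\end{equation*}
Write these as Mellin integrals on the critical line; the residues are negligible. By \eqref{eq:Z2}, the mean square of $\mathcal C_1$ is $O(X^\epsilon)$. Bourgain's bound $\zeta(1/2+it)\ll|t|^{13/84+\epsilon}$, see \cite{Bo}, gives $\mathcal C_2\ll F^{13/84+\epsilon}$. This proves the first estimate, and the conditional one follows in the same way.

For the second estimate, suppose first that $\sqrt M\le N$. Poisson summation and Lemma \ref{lem:SP} turn $\mathcal C_2$, up to a factor of modulus one, into a normalised sum of $m^{it}$ over $m\asymp F/N$. If $N<\sqrt M$, then \eqref{eq:voronoi} likewise turns $\mathcal C_1$ into a normalised sum of $\fa(D)D^{-it/2}$ over $D\asymp F^2/M$. We separate $t$ from the new weight by Mellin inversion. In both cases the product is a Dirichlet polynomial in $r^{\pm it/2}$, where $r=Dm^2$ or $r=Dn^2$ is of size $\tau^2F^2$. By \eqref{eq:a2} and the divisor bound, the squares of its coefficients sum to $O(X^\epsilon)$. The mean value theorem for Dirichlet polynomials completes the proof.
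\end{proof}

Theorem \ref{thm:individual} follows at once from this lemma and Lemma \ref{lem:Ek} with $Y=1$.

\begin{proof}[Proof of Theorem \ref{thm:square}]
We use Lemma \ref{lem:EK} with $Y=X^{1/10}$, and put $\tau_1=X^{-12/25}$. All averages are over $X\le K\le2X$.

By Lemma \ref{lem:mean}, a block with $\tau>\tau_1$ has mean square
\begin{equation*}
\ll X^\epsilon\bigl(F^{-1}+\min(F^{-29/42},\tau^2)\bigr)\ll X^\epsilon(X^{-13/25}+X^{-58/113}).
\end{equation*}
This covers all blocks with the sign $-$, since they have $\tau\gg X^{-9/20-\epsilon}$. A block with the sign $+$, $\tau\le\tau_1$ and $N<\sqrt M$ has $\sigma_+=1$, so its mean square is $O(X^{-1})$. The total mean square of all these blocks is $O(X^{-1/2-1/80})$.

There remain the blocks \eqref{eq:plus} with $\tau=\sqrt M/N\le\tau_1$. In them we use
\begin{equation*}
\sum_{n\equiv D\Mod2}g(n)=\frac12\sum_{m\in\Z}(-1)^{Dm}\int g(x)e^{\pi imx}dx.
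\end{equation*}
Only positive $m\asymp F/N$ contribute. Thus $r=Dm^2\asymp\tau^4X^2\le X^{2/25}$, which forces $F\gg X^{1/2}$. Also $N\ll F\le X^{13/25}$, so $V_{2K}(l/Y)-1$ is negligible. Since $F\tau^2\le X^{-11/25}$, the summand of \eqref{eq:plus}, including $\fg_{2K}$, is
\begin{equation*}
\sqrt{\frac{2\pi}K}\,\frac{\fa(D)}{D^{3/4}}\varpi\Bigl(\frac DM\Bigr)\varpi\Bigl(\frac nN\Bigr)e^{4iK\sqrt D/n}\bigl(1+X^{-11/25}v\bigr)
\end{equation*}
with $v$ inert. The phase $4K\sqrt D/x+\pi mx$ is stationary at $x_0=(4K\sqrt D/(\pi m))^{1/2}$. Its value there is $4\sqrt{\pi K}r^{1/4}$, and its second derivative is $2\pi m/x_0$. By Lemma \ref{lem:SP}, these blocks add up to
\begin{multline}\label{eq:series}
\Bigl(\frac\pi K\Bigr)^{1/4}\sum_{D,m\ge1}\frac{(-1)^r\fa(D)}{D^{5/8}m^{3/4}}\varrho(K,D,m)\cos\Bigl(4\sqrt{\pi K}r^{1/4}+\frac\pi4\Bigr)\\
+O(X^{-1/2}).
\end{multline}
Here $\varrho$ is the sum of $\varpi(D/M)\varpi(x_0/N)$ over the blocks. It is inert in $K$, equals one for $r\le X^{1/20}$, and vanishes unless $r\ll X^{2/25}$. For the error term we used that, by \eqref{eq:a2},
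\begin{equation}\label{eq:abs}
\sum_{Dm^2\ll X^{2/25}}|\fa(D)|D^{-5/8}m^{-3/4}\ll X^{3/100+\epsilon}.
\end{equation}

Subtract $E_R(K)$ from the series in \eqref{eq:series}, square, and sum over $K$. Distinct $r,r'$ satisfy $|r^{1/4}-r'^{1/4}|\gg X^{-3/50}$. By the Kusmin-Landau inequality, partial summation and \eqref{eq:abs}, the oscillating terms contribute $O(X^{3/25+\epsilon})$. The other terms contribute
\begin{equation*}
\ll X^{1/2}\sum_{r>R}r^{-5/4+\epsilon}\sum_{Dm^2=r}m\,\fa(D)^2\ll X^{1/2}R^{-1/4+\epsilon}.
\end{equation*}
As $X^{-1/80}\le R^{-1/4}$, this proves \eqref{eq:voronoiE}. It also proves that the series in \eqref{eq:square} converges.

For fixed $R$ the same orthogonality gives
\begin{equation*}
\sum_{K\le X}E_R(K)^2=\sqrt{\pi X}\sum_{r\le R}\fb(r)^2r^{-5/4}+o(\sqrt X).
\end{equation*}
Letting $R\to\infty$, we obtain \eqref{eq:square}. Finally, $\fb(4)=L(1/2,\chi_{-4})>0$.
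\end{proof}

\section{Short intervals}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Since $\E_k=0$ for odd $k$, we have $T(K,\Delta)=\sum_kh((k/2-K)/\Delta)\E_k$. So part (1) is contained in Lemma \ref{lem:smooth}.

The first bound of part (3) follows from Theorem \ref{thm:main} and \eqref{eq:Estar} by partial summation. For the second, take $X=K$ and $Y=1$. By Lemma \ref{lem:smooth} only blocks with $\tau\le X^\epsilon/\Delta$ matter. Estimating the sums in Lemma \ref{lem:reduce} trivially, we find $S_w(\kappa)\ll X^\epsilon\tau F$. Each block therefore contributes
\begin{equation*}
\ll X^\epsilon\Delta(\tau/X)^{1/2}\tau F\ll X^{1/2+\epsilon}\Delta^{-3/2}.
\end{equation*}

For part (2), let $g(x)=\varpi(x/X)\exp(4i\sqrt{2\pi x})$, which has the frequency of the term $r=4$. Put $g_1(k)=\sum_jh(j/\Delta)g(k-j)$. Summation by parts gives
\begin{equation*}
\sum_Kg(K)T(K,\Delta)=-\sum_kE^*(k)\bigl(g_1(k+1)-g_1(k)\bigr).
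\end{equation*}
For $X^\epsilon\le\Delta\le X^{1/2-\epsilon}$ we have
\begin{equation*}
g_1(k+1)-g_1(k)=\Delta g'(k)\int h+o(\Delta X^{-1/2}).
\end{equation*}
By \eqref{eq:Estar} and \eqref{eq:square}, $\sum_{k\asymp X}|E^*(k)|\ll X^{3/4}$. By \eqref{eq:voronoiE} with a large fixed $R$, and because $\fb(4)\ne0$, we also have $|\sum_kE^*(k)g'(k)|\gg X^{1/4}$. Hence $\sum_{X\le K\le2X}|T(K,\Delta)|\gg\Delta X^{1/4}$, and the assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBFR} O. Balkanova, G. Bhowmik, D. Frolenkov and N. Raulf, \emph{A mean value result for a product of $GL(2)$ and $GL(3)$ $L$-functions}, Mathematika 65 (2019), 743--762; arXiv:1710.01388.

\bibitem{BBFR2} O. Balkanova, G. Bhowmik, D. Frolenkov and N. Raulf, \emph{Mixed moment of $GL(2)$ and $GL(3)$ $L$-functions}, Proc. Lond. Math. Soc. 121 (2020), 177--219; arXiv:1811.03553.

\bibitem{BF} O. Balkanova and D. Frolenkov, \emph{The mean value of symmetric square $L$-functions}, Algebra Number Theory 12 (2018), 35--59; arXiv:1610.06331.

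\bibitem{Bo} J. Bourgain, \emph{Decoupling, exponential sums and the Riemann zeta function}, J. Amer. Math. Soc. 30 (2017), 205--224.

\bibitem{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. 91 (2005), 33--104.

\bibitem{Cr} H. Cram\'er, \emph{\"Uber zwei S\"atze des Herrn G. H. Hardy}, Math. Z. 15 (1922), 201--210.

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, 1991.

\bibitem{HB} D. R. Heath-Brown, \emph{The distribution and moments of the error term in the Dirichlet divisor problem}, Acta Arith. 60 (1992), 389--415.

\bibitem{HMQ} R. Holowinsky, R. Munshi and Z. Qi, \emph{Beyond the Weyl barrier for $GL(2)$ exponential sums}, arXiv:2104.05157.

\bibitem{HL} B. Huang and L. Li, \emph{Mixed moments of $GL(2)$ and symmetric square $L$-functions}, arXiv:2403.08324.

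\bibitem{Ja} J. J\"a\"asaari, \emph{On the cubic moment of Hardy's function}, arXiv:2612.45375.

\bibitem{JN} S. Jana and P. D. Nelson, \emph{Analytic newvectors for $GL_n(\R)$}, arXiv:1911.01880.

\bibitem{Ju1} M. Jutila, \emph{On the mean value of $L(1/2,\chi)$ for real characters}, Analysis 1 (1981), 149--161.

\bibitem{Ju2} M. Jutila, \emph{Lectures on a method in the theory of exponential sums}, Tata Institute of Fundamental Research, 1987.

\bibitem{KPY} E. M. K{\i}ral, I. Petrow and M. P. Young, \emph{Oscillatory integrals with uniformity in parameters}, J. Th\'eor. Nombres Bordeaux 31 (2019), 145--159.

\bibitem{Mu} W. M\"uller, \emph{The mean square of Dirichlet series associated with automorphic forms}, Monatsh. Math. 113 (1992), 121--159.

\bibitem{MS} R. Munshi and J. Sengupta, \emph{A case of simultaneous non-vanishing}, arXiv:1504.07727.

\bibitem{Re} A. Reznikov, \emph{Rankin-Selberg without unfolding and bounds for spherical Fourier coefficients of Maass forms}, J. Amer. Math. Soc. 21 (2008), 439--477.

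\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Za} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, in Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977, 105--169.

\end{thebibliography}

\end{document}
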